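# A short deterministic proof of the sharp norm of the Bañuelos–Kim discrete Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Kim proved that their second-order Riesz transforms $2\mathcal R^{(jk)}$ and $\mathcal R^{(jj)}-\mathcal R^{(kk)}$, $j\ne k$, have norm $p^*-1$ on $\ell^p(\mathbb Z^d)$. We give a short proof that uses no stochastic calculus, no bounds for the periodic heat kernel and no kernel asymptotics. The upper bound and the comparison with the continuous transforms both come from one consequence of Jensen's inequality. The argument also proves the conjectured equality of the norms of $\mathcal R^{(jj)}$ and the classical transform $R^{(jj)}$.

## 1. Introduction

Let $d\ge2$, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max(p,q)$. Functions are real-valued, as in [BK]. For an operator $T$, we write $\|T\|_p$ for its norm on $L^p(\mathbb R^d)$ or $\ell^p(\mathbb Z^d)$. The symbol $\iint$ denotes integration over $(x,t)\in\mathbb R^d\times(0,\infty)$, and $\partial_j,\nabla,\Delta$ act on $x$. Put

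$$P_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t},\qquad H(x,t)=\sum_{n\in\mathbb Z^d}P_t(x-n),\qquad w_n(x,t)=\frac{P_t(x-n)}{H(x,t)}.$$

We consider three families of operators, defined as in [BK, §1.2].

* The classical transform $R^{(jk)}$ on $\mathbb R^d$ has Fourier multiplier $-\omega_j\omega_k/|\omega|^2$.
* The sampled transform $R^{(jk)}_{\rm dis}$ is convolution on $\mathbb Z^d$ with $c_d\,m_jm_k|m|^{-d-2}\mathbf 1_{m\ne0}$, where $c_d=\pi^{-d/2}\Gamma(\frac{d+2}2)$.
* The probabilistic transform $\mathcal R^{(jk)}$ is convolution on $\mathbb Z^d$ with
$$\mathcal K^{(jk)}(m)=-\iint H\,\partial_jw_0\,\partial_kw_m. \tag{1}$$

**Theorem 1** ([BK, Theorem 1.1]). *For $j\ne k$,*

$$\|2\mathcal R^{(jk)}\|_p=p^*-1=\|2R^{(jk)}\|_p\le\|2R^{(jk)}_{\rm dis}\|_p,$$

$$\|\mathcal R^{(jj)}-\mathcal R^{(kk)}\|_p=p^*-1=\|R^{(jj)}-R^{(kk)}\|_p\le\|R^{(jj)}_{\rm dis}-R^{(kk)}_{\rm dis}\|_p.$$

### Previous work

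For the classical transforms, the upper bound $p^*-1$ is due to Nazarov and Volberg [NV] and to Bañuelos and Méndez-Hernández [BM]. Both rest on Burkholder's work [Bu]. The lower bound is due to Geiss, Montgomery-Smith and Saksman [GMS].

The only proof of Theorem 1 that I know is the original one. It estimates $H$ and $\nabla\log H$, constructs a Doob $h$-process, identifies its terminal values, applies Burkholder's martingale inequality and lets the time horizon tend to infinity. For the lower bound, it factorizes the kernel (1) using theta functions, finds its asymptotics, and reduces to [GMS] by dilation.

On the diagonal, [BK] proves $\|\mathcal R^{(jj)}\|_p\le\|R^{(jj)}\|_p$ and conjectures equality, as part of Conjecture 1.4 there. The right side is Choi's constant $\gamma(p)$, by [BO1].

Tang and Xu [TX] disproved the parts of that conjecture concerning the sampled transforms. They showed that the last norms in Theorem 1 grow super-exponentially in $d$, and that $R^{(jj)}_{\rm dis}$ is unbounded. In particular, the comparison with $R^{(jj)}_{\rm dis}$ in [BK, Theorem 1.2] cannot hold.

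### What is new

Our proof of Theorem 1 replaces the stochastic construction by one integration by parts and Jensen's inequality (Lemma 3). The $L^2$ case of the same lemma, combined with Fatou's lemma, replaces all the kernel analysis (Proposition 5). No result of [BK] is used.

Sections 2–4 give the proof, using two classical facts: Burkholder's function and the lower bound of [GMS]. Section 5 proves these two facts as well, so no sharp inequality is taken on trust.

For a real symmetric matrix $A=(a_{jk})$, write $\mathcal R_A=\sum a_{jk}\mathcal R^{(jk)}$, and define $R_A$ and $R_A^{\rm dis}$ in the same way. The argument also gives the following result, which appears to be new.

**Theorem 2.** *If $A$ is neither positive definite nor negative definite, then $\|\mathcal R_A\|_p=\|R_A\|_p$. In particular, $\|\mathcal R^{(jj)}\|_p=\|R^{(jj)}\|_p=\gamma(p)$.*

Several ideas are borrowed. Following a Bellman function along a heat flow is the method of [PV] and [NV]. Sharp dual Bellman functions were found in [BO2], starting from Burkholder's function, and in [BGO]. We define ours as a supremum and never need to compute it. Proposition 6 is a version of the standard dilation argument, also used in [BK].

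## 2. The heat-flow inequality

For finitely supported $f:\mathbb Z^d\to\mathbb R$, put $u_f=\sum_nf(n)w_n$. We write $D^2B(z)[v]$ for the Hessian quadratic form of $B$ at $z$, evaluated at $v$.

**Lemma 3.** *Let $B:\mathbb R^2\to[0,\infty)$ be smooth and convex, with $B(0)=0$. Let $f,g$ be finitely supported and $u=(u_f,u_g)$. For every orthonormal basis $e_1,\dots,e_d$ of $\mathbb R^d$,*

$$\frac12\iint H\sum_{i=1}^dD^2B(u)[\partial_{e_i}u]\le\sum_nB(f(n),g(n)).$$

*Proof.* The operator $L=\frac12\Delta-\partial_t$ annihilates $H$, $Hu_f$ and $Hu_g$. For smooth $\varphi$, we have $L(H\varphi)=HL\varphi+\nabla H\cdot\nabla\varphi$. So the chain rule gives

$$L\big(HB(u)\big)=\frac12H\sum_iD^2B(u)[\partial_{e_i}u]\ge0. \tag{2}$$

Fix $0<s<T$. On $\mathbb R^d\times[s,T]$, the function $H$ is smooth, positive and periodic in $x$. Hence $u$, $HB(u)$ and their derivatives have Gaussian decay in $x$ there. When we integrate (2) over this strip, the Laplacian contributes nothing, and we get

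$$\int HB(u)\big|_{t=s}\,dx-\int HB(u)\big|_{t=T}\,dx\le\int HB(u)\big|_{t=s}\,dx.$$

The $w_n$ are positive and sum to $1$, so Jensen's inequality gives

$$HB(u)\big|_{t=s}\le\sum_nP_s(x-n)\,B(f(n),g(n)).$$

The right side has integral $\sum_nB(f(n),g(n))$. Now let $s\to0$ and $T\to\infty$, using monotone convergence. ∎

The choice $B(\xi,\zeta)=\xi^2$ gives

$$\iint H|\nabla u_f|^2\le\|f\|_2^2. \tag{3}$$

By Cauchy–Schwarz, (1) therefore converges absolutely. Since $H$ is periodic, (1) gives

$$\langle\mathcal R_Af,g\rangle=-\iint H\,A\nabla u_f\cdot\nabla u_g. \tag{4}$$

This is symmetric in $f$ and $g$, so $\|\mathcal R_A\|_p=\|\mathcal R_A\|_q$. Also, the substitution $x\mapsto m-x$ preserves $H$ and exchanges $w_0$ with $w_m$. Hence $\mathcal R^{(jk)}=\mathcal R^{(kj)}$.

## 3. The upper bound

Let $a\le0\le b$ and $c>0$, and put

$$V(\xi,\eta)=|\eta|^p-c^p|\xi|^p.$$

Call $U:\mathbb R^2\to\mathbb R$ an *$(a,b,c)$-majorant* if

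* $U\ge V$;
* $U(\tau z)=|\tau|^pU(z)$ for all real $\tau$;
* $U$ is concave on every line of slope $a$ or $b$.

Theorem 1 needs only $a=-1$, $b=1$, and the following calculus fact, checked in §5.1.

**Fact A** (Burkholder [Bu]). *For $p\ge2$ and $\alpha=p(1-1/p)^{p-1}$, the function*

$$U(\xi,\eta)=\alpha\,\big(|\eta|-(p-1)|\xi|\big)\big(|\xi|+|\eta|\big)^{p-1}$$

*is a $(-1,1,p-1)$-majorant.*

**Proposition 4.** *If the eigenvalues of $A$ lie in $[a,b]$ and an $(a,b,c)$-majorant $U$ exists, then $\|\mathcal R_A\|_p\le c$.*

*Proof.* Take the partial Legendre transform

$$B(\xi,\zeta)=\sup_{\eta\in\mathbb R}\Big(\eta\zeta-\frac1pU(\xi,\eta)\Big).$$

By $U\ge V$ and Young's inequality,

$$B(\xi,\zeta)\le\frac{c^p|\xi|^p}p+\frac{|\zeta|^q}q. \tag{5}$$

Thus $B$ is finite. It is even, and $B(0)=0$. For $\lambda\in\{a,b\}$, the substitution $\eta=s+\lambda\xi$ gives

$$B(\xi,\zeta)-\lambda\xi\zeta=\sup_{s\in\mathbb R}\Big(s\zeta-\frac1pU(\xi,s+\lambda\xi)\Big).$$

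This is a supremum of convex functions of $(\xi,\zeta)$, so it is convex. Taking convex combinations, $B-\lambda\xi\zeta$ is convex for every $\lambda\in[a,b]$. In particular, $B$ is convex and hence continuous.

Let $\rho_\delta\ge0$ be an even, smooth, compactly supported approximate identity on $\mathbb R^2$. Put $B_\delta=B*\rho_\delta-(B*\rho_\delta)(0)$. This function is smooth, even and convex, so $B_\delta\ge B_\delta(0)=0$. Mollification changes $\xi\zeta$ only by a constant, so $B_\delta-\lambda\xi\zeta$ is still convex. That is,

$$\tfrac12D^2B_\delta(z)[(v_1,v_2)]\ge\lambda v_1v_2\qquad(z,v\in\mathbb R^2,\ \lambda\in[a,b]).$$

Apply Lemma 3 to $B_\delta$, with an orthonormal basis satisfying $Ae_i=\lambda_ie_i$. By (4),

$$-\langle\mathcal R_Af,g\rangle=\iint H\sum_i\lambda_i\,\partial_{e_i}u_f\,\partial_{e_i}u_g\le\sum_nB_\delta(f(n),g(n)).$$

Normalize so that $\|f\|_p=1/c$ and $\|g\|_q=1$. As $\delta\to0$, the finite sum on the right tends to $\sum_nB(f(n),g(n))$, which is at most $1$ by (5). The same holds with $-g$ in place of $g$, so $\|\mathcal R_A\|_p\le c$. ∎

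## 4. The lower bounds

For $F,G\in C_c^\infty(\mathbb R^d)$ and $0<\varepsilon\le1$, put $f_\varepsilon(n)=F(\varepsilon n)$ and $g_\varepsilon(n)=G(\varepsilon n)$. Limits in this section are as $\varepsilon\to0$. By Riemann sums, $\varepsilon^d\|f_\varepsilon\|_r^r\to\|F\|_r^r$ for $1\le r<\infty$.

**Proposition 5.** *For every symmetric $A$, $\|R_A\|_p\le\|\mathcal R_A\|_p$.*

*Proof.* Let $W_F(x,t)=\nabla(P_t*F)(x)$. Plancherel's theorem and $\int_0^\infty e^{-t|\omega|^2}dt=|\omega|^{-2}$ give

$$\iint AW_F\cdot W_G=-\langle R_AF,G\rangle,\qquad\iint|W_F|^2=\|F\|_2^2. \tag{6}$$

Let $H^\varepsilon(x,t)$ and $u^\varepsilon(x,t)$ be the values of $H$ and $u_{f_\varepsilon}$ at $(x/\varepsilon,t/\varepsilon^2)$. Then

$$H^\varepsilon=\varepsilon^d\sum_nP_t(x-\varepsilon n),\qquad H^\varepsilon u^\varepsilon=\varepsilon^d\sum_nF(\varepsilon n)P_t(x-\varepsilon n).$$

For fixed $(x,t)$, these expressions and their gradients are Riemann sums of Schwartz functions. They converge to $1$ and $P_t*F$, and their gradients converge to $0$ and $W_F$. Hence

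$$W_F^\varepsilon:=\sqrt{H^\varepsilon}\,\nabla u^\varepsilon\to W_F\quad\text{pointwise}.$$

By a change of variables, (3) and (6),

$$\iint|W_F^\varepsilon|^2=\varepsilon^d\iint H|\nabla u_{f_\varepsilon}|^2\le\varepsilon^d\|f_\varepsilon\|_2^2\to\iint|W_F|^2.$$

Fatou's lemma, applied to $2|W_F^\varepsilon|^2+2|W_F|^2-|W_F^\varepsilon-W_F|^2\ge0$, now shows that $W_F^\varepsilon\to W_F$ in $L^2(dx\,dt)$. The same holds for $G$. By (4) and (6),

$$\varepsilon^d\langle\mathcal R_Af_\varepsilon,g_\varepsilon\rangle=-\iint AW_F^\varepsilon\cdot W_G^\varepsilon\to\langle R_AF,G\rangle.$$

Since $\varepsilon^d\|f_\varepsilon\|_p\|g_\varepsilon\|_q\to\|F\|_p\|G\|_q$, the proposition follows. ∎

**Proposition 6.** *If $\operatorname{tr}A=0$, then $\|R_A\|_p\le\|R_A^{\rm dis}\|_p$.*

*Proof.* For traceless $A$, the operator $R_A$ is principal-value convolution with $K(y)=c_d\,(Ay\cdot y)|y|^{-d-2}$ [St, Ch. III, §3]. Averaging $K$ over sign changes and permutations of the coordinates gives $0$. So $K$ has mean zero on spheres about the origin, and sum zero over the lattice points of each such sphere.

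Fix $x$, and let $n=\lfloor x/\varepsilon\rfloor$ coordinatewise. By this cancellation and the homogeneity of $K$,

$$R_A^{\rm dis}f_\varepsilon(n)=\varepsilon^d\sum_{m\ne0}K(\varepsilon m)\big[F(\varepsilon n-\varepsilon m)-F(\varepsilon n)\mathbf 1_{|\varepsilon m|\le1}\big].$$

This is the integral of the step function of $y$ that equals the $m$-th summand on the cube $\varepsilon(m+[-\frac12,\frac12)^d)$, and $0$ on the central cube. The bracket is $O(|\varepsilon m|)$. Thus the step functions are bounded by $C|y|^{1-d}$ and supported in a fixed ball, uniformly in $\varepsilon$. By dominated convergence,

$$R_A^{\rm dis}f_\varepsilon(\lfloor x/\varepsilon\rfloor)\to\int K(y)\big[F(x-y)-F(x)\mathbf 1_{|y|\le1}\big]dy=R_AF(x).$$

Fatou's lemma in $x$ gives

$$\|R_AF\|_p^p\le\liminf\varepsilon^d\|R_A^{\rm dis}f_\varepsilon\|_p^p\le\|R_A^{\rm dis}\|_p^p\,\|F\|_p^p.\qquad∎$$

Let $E_{jk}$ denote the matrix units. The last ingredient concerns only the classical transforms. It is quoted in [BK], and we reprove it in §5.2.

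**Fact B** ([GMS]). *If $A=E_{jk}+E_{kj}$ or $A=E_{jj}-E_{kk}$, with $j\ne k$, then $\|R_A\|_p\ge p^*-1$.*

**Proof of Theorem 1.** The two lines of the theorem correspond to the two matrices in Fact B. Both are traceless, with eigenvalues in $[-1,1]$. Fact B, Proposition 5, duality, and Proposition 4 with Fact A give, in that order,

$$p^*-1\le\|R_A\|_p\le\|\mathcal R_A\|_p=\|\mathcal R_A\|_{p^*}\le p^*-1.$$

Proposition 6 gives the remaining inequality. ∎

## 5. The two classical facts, and Theorem 2

### 5.1. Proof of Fact A

This is Burkholder's computation. The function $U$ is continuous, homogeneous and even in each variable. So it suffices to show that $\psi(\xi)=U(\xi,1-\xi)$ is concave on $\mathbb R$, and that on $[0,1]$ it dominates $v(\xi)=(1-\xi)^p-(p-1)^p\xi^p$.

With $r=|1-2\xi|$, differentiation gives

$$-\frac{\psi'(\xi)}{\alpha p}=\begin{cases}(p-1)r^{p-2}-(p-2)r^{p-1},&\xi<0,\\1,&0<\xi<1,\\(p-1)r^{p-2}+(p-2)r^{p-1},&\xi>1.\end{cases}$$

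As functions of $r\ge1$, the first expression is nonincreasing and starts at $1$, while the third is nondecreasing and starts at $2p-3\ge1$. Hence $\psi'$ is nonincreasing in $\xi$, and $\psi$ is concave.

On $[0,1]$, $\psi(\xi)=\alpha(1-p\xi)$ is the tangent line to $v$ at $1/p$. The function

$$v''(\xi)=p(p-1)\big[(1-\xi)^{p-2}-(p-1)^p\xi^{p-2}\big]$$

is nonincreasing, and $v''(1/p)\le0$. So for some $\xi_0\in[0,1/p]$, $v$ is convex on $[0,\xi_0]$ and concave on $[\xi_0,1]$. Concavity gives $v\le\psi$ on $[\xi_0,1]$. Bernoulli's inequality gives $\psi(0)=\alpha\ge1=v(0)$, so convexity gives $v\le\psi$ on $[0,\xi_0]$ too. ∎

### 5.2. Proofs of Fact B and Theorem 2

Both follow from the next proposition. Its proof is the standard envelope and lamination argument from the calculus of variations [Da]. Laminates were applied to these operators in [BSV].

**Proposition 7.** *Let $A\ne0$ have smallest eigenvalue $a\le0$ and largest eigenvalue $b\ge0$. If $\|R_A\|_p\le c$, then an $(a,b,c)$-majorant exists.*

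*Proof.* Rotations preserve $\|R_A\|_p$, so assume $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Write $\mathcal D\phi=(\Delta\phi,\sum_i\lambda_i\partial_i^2\phi)$. Let $\mathcal T$ be the space of $C^{1,1}$ functions with compact support in $Q=(0,1)^d$. Define

$$U(z)=\sup_{\phi\in\mathcal T}\int_QV(z+\mathcal D\phi)\,dx\in(-\infty,\infty].$$

Taking $\phi=0$ shows that $U\ge V$. For $\phi\in\mathcal T$ we have $\mathcal D\phi=(\Delta\phi,-R_A\Delta\phi)$, so the hypothesis gives $U(0)=0$. Also $U(\tau z)=|\tau|^pU(z)$ for $\tau\ne0$. We claim that

$$U(z)\ge\tfrac12U(z+h)+\tfrac12U(z-h)\qquad\text{for }h=\tau(1,\lambda_i),\ \tau\in\mathbb R. \tag{7}$$

Fix $\phi_+,\phi_-\in\mathcal T$. Define $\sigma\in C^{1,1}(\mathbb R)$ by $\sigma(s)=s(s-1)/2$ on $[0,1]$ and $\sigma(s+1)=-\sigma(s)$. On each cube $n+\overline Q$, $n\in\mathbb Z^d$, put

$$\Psi(x)=\tau\sigma(x_i)+\phi_\pm(x-n),$$

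where the sign is that of $(-1)^{n_i}$. Then $\Psi$ is a periodic $C^{1,1}$ function, and $\mathcal D\Psi(x)=\pm h+\mathcal D\phi_\pm(x-n)$ on $n+Q$.

For even $N$, choose $\chi_N\in C_c^\infty((0,N)^d)$ equal to $1$ on $[1,N-1]^d$, with $C^2$ norm bounded independently of $N$. Then $\phi_N(x)=N^{-2}(\chi_N\Psi)(Nx)$ belongs to $\mathcal T$. The functions $\mathcal D\phi_N$ are uniformly bounded, and equal $(\mathcal D\Psi)(Nx)$ outside a subset of $Q$ of measure $O(1/N)$. Half of the cubes in $(0,N)^d$ carry each sign, so

$$U(z)\ge\lim_{N\to\infty}\int_QV(z+\mathcal D\phi_N)=\frac12\sum_\pm\int_QV(z\pm h+\mathcal D\phi_\pm).$$

Taking the supremum over $\phi_\pm$ proves (7).

By (7), if $U$ is finite at $z$, it is finite on the lines of slopes $a$ and $b$ through $z$. Since $U(0)=0$ and $a<b$, it is finite everywhere. On each line of slope $a$ or $b$, it is midpoint concave and locally bounded below, hence concave. ∎

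**Proof of Fact B.** Here $a=-1$ and $b=1$. Let $c=\|R_A\|_p$, and take $U$ from Proposition 7. Replacing $U$ by $\frac12(U(\xi,\eta)+U(-\xi,\eta))$, we may assume it is even in $\xi$. The rest is Burkholder's sharpness argument.

The function $\psi(\xi)=U(\xi,1-\xi)$ is concave. By evenness and homogeneity,

$$\psi(-\xi)=U(\xi,1+\xi)=(1+2\xi)^p\,\psi\Big(\frac{\xi}{1+2\xi}\Big)\qquad(\xi\ge0).$$

Differentiating from the right at $0$ gives $\psi'(0-)+\psi'(0+)=-2p\,\psi(0)$. Since $\psi'(0+)\le\psi'(0-)$, we get $\psi'(0+)\le-p\,\psi(0)$. Therefore

$$\frac{(p-1)^p-c^p}{p^p}=V\Big(\frac1p,1-\frac1p\Big)\le\psi\Big(\frac1p\Big)\le\psi(0)+\frac{\psi'(0+)}p\le0.$$

So $\|R_A\|_p\ge p-1$ for every $1<p<\infty$. As $R_A$ is self-adjoint, also $\|R_A\|_p=\|R_A\|_q\ge q-1$. ∎

**Proof of Theorem 2.** We may assume $A\ne0$. Propositions 7 and 4 give $\|\mathcal R_A\|_p\le\|R_A\|_p$, and Proposition 5 gives the reverse inequality. Since $d\ge2$, this applies to $A=E_{jj}$. The identity $\|R^{(jj)}\|_p=\gamma(p)$ from [BO1] is used only to name the common value. ∎
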